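\documentclass[preprintnumbers,amsmath,amssymb,prd]{revtex4}

\begin{document}

\title{Optimal lower bounds on the compactness of ultra-compact objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A horizonless body can hold light on a circular orbit only if it is sufficiently compact. How large must its compactness parameter ${\cal C}\equiv\max_r\{2m(r)/r\}$ be? For static, spherically symmetric matter that obeys the dominant energy condition, Hod proved that ${\cal C}\geq1/3$ provided the density or the radial pressure decreases monotonically. We remove the monotonicity assumption and determine the best possible constant. Every spatially regular object of this kind with a light ring has ${\cal C}>{\cal C}_*$, where $0.4323<{\cal C}_*<0.4325$. We also determine the best constants in the two monotone classes. They satisfy $0.434<{\cal C}_p<0.435$ for decreasing radial pressure and $0.436<{\cal C}_\rho<0.438$ for decreasing density. Each of the three constants is approached by smooth bodies of finite radius.
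\end{abstract}
\maketitle

\section{Introduction}

Light rings (null circular geodesics) are best known from black-hole spacetimes, but the Einstein equations also allow them in spatially regular spacetimes without horizons. Bodies that possess them are called ultra-compact, and their light rings are closely tied to the trapping of radiation and to questions of stability \cite{Kei,CBH}. In spherical symmetry the natural measure of compactness is
\begin{equation}\label{C}
{\cal C}\equiv\max_r\Big\{\frac{2m(r)}{r}\Big\}\ ,
\end{equation}
where $m(r)$ is the mass inside the sphere of areal radius $r$ and $G=c=1$.

Several lower bounds on ${\cal C}$ are known under special assumptions on the matter. Hod obtained ${\cal C}\geq2/3$ for a non-negative energy-momentum trace $T$ \cite{HodT}, and ${\cal C}\geq1/2$ for isotropic ultra-compact objects \cite{HodI}. Andr\'easson and Riojas \cite{AR} recently proved the sharp bound ${\cal C}\geq2(1+\alpha)/(3+2\alpha)$ for shells with $T\geq\alpha\rho$ and $\alpha>-1$. That bound does not involve light rings, and it becomes trivial as $\alpha\to-1$. For anisotropic ultra-compact objects that obey the dominant energy condition, Hod \cite{HodM} proved
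\begin{equation}\label{hod}
{\cal C}\geq\frac13\qquad\text{if}\quad \frac{d\rho}{dr}\leq0\quad\text{or}\quad\frac{dp}{dr}\leq0\ ,
\end{equation}
where $\rho$ is the density and $p$ is the radial pressure. A related non-existence criterion appears in \cite{CVE}.

A better bound is implicit in the work of Karageorgis and Stalker on {\it upper} bounds for $2m/r$. For $0\leq p,p_{\rm T}\leq\rho$, where $p_{\rm T}$ is the tangential pressure, they showed \cite[Theorem 4.1(5)]{KS} that
\begin{equation}\label{ks}
\Big(6-\frac{10m}{r}+8\pi r^2p\Big)^2\leq37.924\,\Big(1-\frac{2m}{r}\Big)\ ,
\end{equation}
with a constant found by numerical integration. When evaluated at a light ring, (\ref{ks}) gives ${\cal C}\geq0.407$.

In this paper we find the optimal bounds. We prove that an ultra-compact object which obeys the dominant energy condition satisfies
\begin{align}
{\cal C}&>{\cal C}_* &&\text{with no further assumption}, & 0.4323&<{\cal C}_*<0.4325\ ,\label{main1}\\
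{\cal C}&\geq{\cal C}_p &&\text{if $p$ is non-increasing}, & 0.434&<{\cal C}_p<0.435\ ,\label{main2}\\
{\cal C}&\geq{\cal C}_\rho &&\text{if $\rho$ is non-increasing}, & 0.436&<{\cal C}_\rho<0.438\ ,\label{main3}
\end{align}
and that none of the three constants can be raised. The constants are defined exactly by explicit first-order differential equations. The quoted intervals are proved analytically.

We work in the phase plane of Bondi \cite{Bon}. The function ${\cal G}$ and the comparison curve $Y_*$ used below are those behind (\ref{ks}), and are due to Karageorgis and Stalker. Two ingredients are new. The first is a monotonicity formula which shows that $2m/r$ must keep growing, by a definite amount, outside a light ring of low compactness. The second is the solution of the extremal problem under each of the two monotonicity constraints.

\section{Description of the system}

We consider static, spherically symmetric spacetimes,
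\begin{equation}
ds^2=-e^{-2\delta}\mu\,dt^2+\mu^{-1}dr^2+r^2d\Omega^2\ ,\qquad \mu=1-\frac{2m(r)}{r}\ ,
\end{equation}
with $T^a_{\ b}={\rm diag}(-\rho,p,p_{\rm T},p_{\rm T})$ and $m(r)=\int_0^r4\pi \bar r^2\rho\,d\bar r$. The spacetime is horizonless ($\mu>0$) and asymptotically flat ($\mu\to1$ as $r\to\infty$). Spatial regularity means here that $\rho$, $p$ and $p_{\rm T}$ are bounded and that $p$ is locally absolutely continuous for $r>0$. Jumps in $\rho$ and $p_{\rm T}$ are allowed, and differential equations are understood to hold almost everywhere. The matter obeys the dominant energy condition
\begin{equation}\label{dec}
|p|\leq\rho\ ,\qquad|p_{\rm T}|\leq\rho\ .
\end{equation}

We use the dimensionless variables
\begin{equation}
x\equiv\frac{2m}{r}\ ,\qquad y\equiv8\pi r^2p\ ,\qquad w\equiv8\pi r^2\rho\ ,\qquad q\equiv8\pi r^2p_{\rm T}\ ,
\end{equation}
all of which vanish at the center. A dot denotes $d/d\ln r$ and a prime denotes $d/dx$. The radial Einstein equation reads
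\begin{equation}\label{h}
h\equiv\frac r2\,\frac{d}{dr}\ln\big(e^{-2\delta}\mu\big)=\frac{x+y}{2(1-x)}\ .
\end{equation}
The remaining field equations are the mass equation and the Tolman--Oppenheimer--Volkoff (TOV) equation,
\begin{equation}\label{sys}
\dot x=w-x\ ,\qquad\dot y=2q-(w+y)h\ .
\end{equation}

Light rings are the critical points of the potential $e^{-2\delta}\mu/r^2$. They are therefore located where
\begin{equation}\label{lr}
h=1\ ,\qquad\text{that is,}\qquad y=2-3x\ .
\end{equation}
We write $r_\gamma$ for the radius of a light ring and $x_\gamma\equiv x(r_\gamma)$.

\section{Lower bounds on the compactness at the light ring}\label{sec3}

In this section we bound $x_\gamma$ from below. All our bounds are smaller than $1/2$, so we may assume $x_\gamma<1/2$. By (\ref{lr}) we then have $y>x$ at the light ring.

\subsection{The arc that leads to the light ring}

Let $(r_1,r_\gamma]$ be the largest interval ending at $r_\gamma$ on which $y>x$. On it $\dot x=w-x\geq y-x>0$, so $x$ can serve as the independent variable. The resulting curve $y(x)$ will be called the {\it arc}. It starts at a point with $y=x=x_1\geq0$, which is the origin if $r_1=0$, and $h<1$ there. Replacing $r_\gamma$ by the first light ring on the arc can only lower $x_\gamma$. We may thus assume that the arc lies in the region
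\begin{equation}
{\cal D}\equiv\{0<x<y\leq2-3x\}\ .
\end{equation}

Since $q\leq w$, Eq.~(\ref{sys}) gives
\begin{equation}\label{F}
y'\leq F(x,y,w)\equiv\frac{2w-(w+y)h}{w-x}=2-h+\frac{\sigma}{w-x}\ ,
\end{equation}
where
\begin{equation}\label{sigma}
\sigma\equiv(2-h)x-hy=2\big[x-(1-x)h^2\big]\ .
\end{equation}
Equality holds in (\ref{F}) when $p_{\rm T}=\rho$. For $w>x$ and $y>0$, the function $F$ has the following properties.

(F1) It decreases with $y$.

(F2) It decreases with $w$ if $\sigma>0$, and increases with $w$ if $\sigma<0$.

(F3) It is non-negative in ${\cal D}$ if $w\geq y$.

\noindent Three special values of $F$ will be needed:
\begin{equation}\label{fs}
f_s\equiv F(x,y,y)=\frac{2(1-h)}{1-x/y}\ ,\qquad f_\infty\equiv F(x,y,\infty)=2-h\ ,\qquad f_p\equiv F(x,y,w_p)=\frac{2}{\frac{2+h}{2-h}-\frac xy}\ .
\end{equation}
Here $w_p\equiv y(2+h)/(2-h)>y$ is the density for which $p_{\rm T}=\rho$ keeps $p$ constant, that is, gives $\dot y=2y$. All three functions decrease with $y$ in ${\cal D}$. For $f_p$ this holds whenever $y>x>0$ and $h<2$.

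We shall repeatedly use an elementary comparison principle. Let $y$ and $Y$ be continuous on an interval and locally absolutely continuous in its interior, with $y\leq Y$ at the left end. If $y'\leq Y'$ almost everywhere on the set where $y>Y$, then $y\leq Y$ throughout. Indeed, $y-Y$ could not grow from zero on a component of that set.

\subsection{Comparison curves}\label{sec3b}

For the stiff fluid $p=p_{\rm T}=\rho$, the system (\ref{sys}) becomes $\dot x=y-x$, $\dot y=2y(1-h)$. The origin is a saddle with eigenvalues $-1$ and $2$. Its unstable manifold is the regular solution $y=Y_s(x)=3x+O(x^2)$, along which $\rho$ decreases. Let $x_s$ be the first zero of $\sigma$ along this curve. Its existence is shown below.

To describe layers of constant density, define
\begin{equation}\label{I}
I(x,w)\equiv w(3x-w)^2=8\pi\rho\,\big(6m-8\pi r^3\rho\big)^2\ .
\end{equation}
This quantity is constant in such a layer. For fixed $x$, it decreases from $4x^3$ to $0$ as $w$ runs from $x$ to $3x$.

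Our comparison curves solve $Y'=F(x,Y,W)$ with $Y(0)=0$, for the following choices of the density $W$.
\begin{itemize}
\item The curve $Y_*$ equals $Y_s$ up to $x_s$, and has $W=\infty$ afterwards. It describes a stiff core followed by a thin shell.
\item The curve $Y_p$ equals $Y_s$ up to $x_s$, and has $W=w_p(x,Y)$ afterwards. It describes a stiff core followed by a layer of constant radial pressure.
\item For $0\leq\xi\leq x_s$, the curve $Y_\xi$ equals $Y_s$ up to $\xi$. Afterwards $W=W_\xi(x)$ is the root in $(x,3x]$ of $I(x,W)=I_\xi\equiv I(\xi,Y_s(\xi))$. It describes a stiff core followed by a layer of constant density.
\end{itemize}
In a layer of constant density with $p_{\rm T}=\rho$, the ratio $\theta\equiv p/\rho$ obeys
\begin{equation}\label{theta}
\dot\theta=2(1-\theta)-(1+\theta)h\ .
\end{equation}
Hence $\theta$ cannot rise above $1$, and $Y\leq W$ on all the curves. For $\xi=0$ there is no core, and $I_0=0$, $W_0=3x$. The curve $Y_0=3x\theta=3x-3x^2+O(x^3)$ is then given by the unstable manifold of the saddle $(x,\theta)=(0,1)$ of (\ref{theta}) and $\dot x=2x$.

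We claim that, along each of these curves, {\it $\sigma$ changes sign exactly once, from positive to negative, at a simple zero $x_c$; and the curve stays in ${\cal D}$ until it crosses the line (\ref{lr}) transversally at some $X<1/2$.}

To prove this, define
\begin{equation}\label{G}
{\cal G}\equiv\sqrt{1-x}\,(3+h)=\frac{6-5x+y}{2\sqrt{1-x}}\ ,\qquad\text{so that}\qquad{\cal G}'=\frac{y'-2+h}{2\sqrt{1-x}}\ .
\end{equation}
Along a comparison curve ${\cal G}'=\sigma/[2\sqrt{1-x}\,(W-x)]$.

Before the first zero of $\sigma$ the density is non-increasing, so $Y\leq W\leq3x$ and $h\leq2x/(1-x)$. By (\ref{sigma}), this gives $\sigma>0$ for $0<x<1/5$. As long as $\sigma$ remains non-negative we have
\begin{equation}
3={\cal G}(0)\leq{\cal G}\leq3\sqrt{1-x}+\sqrt x\ ,
\end{equation}
which forces $x\leq9/25$. It follows that $h\leq3/4$ and $Y'\geq5/4$, so the curve remains in ${\cal D}$. Thus $\sigma$ has a first zero $x_c\in[1/5,9/25]$.

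At any zero of $\sigma$ with $x\geq1/5$ we have ${\cal G}'=0$ and $h=\sqrt{x/(1-x)}\geq1/2$. Writing $\sigma=2[x-({\cal G}-3\sqrt{1-x})^2]$, we find $\sigma'=2(1-3h)<0$ there. So the zero is simple and unique.

Finally, $Y(x_c)=2\sqrt{x_c(1-x_c)}-x_c\geq3/5$, because this concave function equals $3/5$ at both ends of $[1/5,9/25]$. By (F3), $Y$ does not decrease in ${\cal D}$. The curve therefore stays above the diagonal and crosses the line (\ref{lr}) transversally at some $X\leq7/15$. This proves the claim.

We denote the endpoints of $Y_*$, $Y_p$ and $Y_\xi$ by $X_*$, $X_p$ and $X(\xi)$, and the zero of $\sigma$ on $Y_\xi$ by $x_c(\xi)\geq\xi$. The curve $Y_\xi$ depends continuously on $\xi$. For $\xi>0$ this is standard. As $\xi\to0$, the curves $Y_\xi$ and $Y_0$ differ by at most $2\epsilon$ for $x\leq\epsilon$, since both lie between $x$ and $3x$. For $x\geq\epsilon$ we have $W_\xi\to3x$ uniformly, and by (F1) the equation does not amplify the initial difference. By transversality, $x_c(\xi)$ and $X(\xi)$ are continuous too, and we may define
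\begin{equation}\label{Xrho}
X_\rho\equiv\min_{0\leq\xi\leq x_s}X(\xi)\ .
\end{equation}

Let $Y$ be any comparison curve, with endpoint $X$. To prove $x_\gamma\geq X$, it is enough to assume $x_\gamma\leq X$ and show that $y\leq Y$ on the arc. For then $2-3x_\gamma\leq Y(x_\gamma)$, which forces $x_\gamma=X$. The initial inequality $y(x_1)=x_1\leq Y(x_1)$ always holds.

\subsection{General matter, and matter with decreasing radial pressure}

By (F2) and the sign pattern of $\sigma$, the first two curves satisfy
\begin{equation}\label{maxeq}
Y_*'=\max\{f_s,f_\infty\}\ ,\qquad Y_p'=\max\{f_s,f_p\}\ .
\end{equation}
Both right-hand sides decrease with $y$ in ${\cal D}$.

On the arc $w\geq y$, so (\ref{F}) and (F2) give $y'\leq\max\{f_s,f_\infty\}$. The comparison principle yields $y\leq Y_*$, and hence $x_\gamma\geq X_*$.

Equality is impossible. If it held, the arc and $Y_*$ would end at the same point, where $\sigma<0$. Near that point ${\cal G}$ strictly decreases along the arc, because $w$ is finite, while it is constant along $Y_*$. Since ${\cal G}$ increases with $y$, the arc would lie above $Y_*$ just before its end. Therefore
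\begin{equation}\label{loc1}
x_\gamma>X_*\ .
\end{equation}

Now let $p$ be non-increasing, so that $\dot y\leq2y$. Where $w\leq w_p$, (F2) gives $y'\leq\max\{f_s,f_p\}$. Where $w\geq w_p$, we have $y'\leq2y/(w-x)\leq2y/(w_p-x)=f_p$. Comparison with $Y_p$ gives
\begin{equation}\label{loc2}
x_\gamma\geq X_p\qquad\text{if $p$ is non-increasing.}
\end{equation}

\subsection{Matter with decreasing density}

Monotonicity of $\rho$ restricts the whole density profile, so the comparison curve must be adapted to the given solution \cite{Noteiron}.

Take $\rho$ to be right-continuous. Since it is non-increasing, $w\leq3x$, and so $x<w\leq3x$ on the arc. The function $J(x)\equiv I(x,w(x))$ is non-decreasing along the arc. To see this, differentiate (\ref{I}) using $dm=4\pi r^2\rho\,dr$:
\begin{equation}
dJ=24\pi r^2(3x-w)(x-w)\,d\rho\geq0\ .
\end{equation}
This holds for the continuous part of the measure $d\rho$. At a downward jump of $\rho$, the function $J$ jumps upward because $I$ decreases with $w$.

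Assume $x_\gamma\leq X_\rho$, and consider the set
\begin{equation}
A\equiv\big\{\xi\in[0,x_s]:\ J(x)\geq I_\xi\ \text{at all points of the arc with }x>x_c(\xi)\big\}\ .
\end{equation}
It contains $0$. It is closed, because $I_\xi$ and $x_c(\xi)$ are continuous. Let $\xi$ be its largest element.

If $\xi<x_s$, take a sequence $\xi_n\downarrow\xi$. For each $n$ there is a point $z_n>x_c(\xi_n)$ of the arc with $J(z_n)<I_{\xi_n}$. Any point $x<x_c(\xi)$ of the arc satisfies $x<z_n$ for large $n$, so $J(x)\leq J(z_n)<I_{\xi_n}$. In the limit $J(x)\leq I_\xi$. Since $I$ decreases with $w$, we have shown that on the arc
\begin{equation}\label{cross}
w\geq W_\xi\quad\text{for }\xi<x<x_c(\xi)\ ,\qquad\qquad w\leq W_\xi\quad\text{for }x>x_c(\xi)\ .
\end{equation}
This is also true if $\xi=x_s$, because the first interval is then empty.

Now consider a point of the arc where $y>Y_\xi$. We claim that
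\begin{equation}\label{chain}
y'\leq F(x,y,w)\leq F(x,Y_\xi,w)\leq F(x,Y_\xi,W_\xi)=Y_\xi'\ ,
\end{equation}
where $W_\xi\equiv Y_s$ for $x\leq\xi$. The second inequality is (F1). The third is (F2), with $\sigma$ evaluated on $Y_\xi$:
\begin{itemize}
\item for $x<\xi$ we have $\sigma>0$ and $w\geq y>Y_\xi=W_\xi$;
\item for $\xi<x<x_c(\xi)$ we have $\sigma>0$ and $w\geq W_\xi$;
\item for $x>x_c(\xi)$ we have $\sigma<0$ and $w\leq W_\xi$.
\end{itemize}
The comparison principle gives $y\leq Y_\xi$, so $x_\gamma=X(\xi)\geq X_\rho$. Therefore
\begin{equation}\label{loc3}
x_\gamma\geq X_\rho\qquad\text{if $\rho$ is non-increasing.}
\end{equation}

\section{Lower bounds on the global compactness parameter}\label{sec4}

A light ring with $x_\gamma<1/2$ cannot sit at the maximum of $2m/r$, since $\dot x\geq y-x>0$ there. We now determine how much further $x$ has to grow.

Let $r_2$ be the first radius beyond $r_\gamma$ at which $y=x$. It exists, for otherwise $x$ would increase forever, contrary to asymptotic flatness. On $[r_\gamma,r_2]$ we have $y\geq x>0$, and we define
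\begin{equation}\label{K}
K\equiv\frac{(x+y)^2}{4y(1-x)}\ .
\end{equation}
Differentiation gives
\begin{equation}
(x+y)\frac{\dot K}{K}=\Big(1-\frac xy\Big)\dot y+2(1+h)\,\dot x\ .
\end{equation}
Substituting the field equations (\ref{sys}), we obtain the identity
\begin{equation}\label{mono}
(x+y)\frac{\dot K}{K}=2\Big(1-\frac xy\Big)(w+q)+\Big[h+(2+h)\frac xy\Big](w-y)\ .
\end{equation}
By the dominant energy condition both terms on the right are non-negative. They vanish when $p=\rho=-p_{\rm T}$, which is the stress tensor of a static massless scalar field \cite{Fis}.

Thus $K(r_2)\geq K(r_\gamma)$. Using $y=x$ at $r_2$ and $y=2-3x$ at $r_\gamma$, this reads
\begin{equation}
\frac{x(r_2)}{1-x(r_2)}\geq\frac{1-x_\gamma}{2-3x_\gamma}\ .
\end{equation}
Consequently
\begin{equation}\label{Psi}
{\cal C}\geq x(r_2)\geq\Psi(x_\gamma)\ ,\qquad\Psi(x)\equiv\frac{1-x}{3-4x}\ .
\end{equation}

The function $\Psi$ increases on $[0,1/2]$, and $\Psi(1/2)=1/2$. Combining (\ref{Psi}) with (\ref{loc1}), (\ref{loc2}) and (\ref{loc3}) proves the bounds (\ref{main1})--(\ref{main3}), with
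\begin{equation}\label{const}
{\cal C}_*\equiv\Psi(X_*)\ ,\qquad{\cal C}_p\equiv\Psi(X_p)\ ,\qquad{\cal C}_\rho\equiv\Psi(X_\rho)\ .
\end{equation}
These constants are smaller than $1/2$, so the bounds also hold when $x_\gamma\geq1/2$.

\section{Optimality of the bounds}\label{sec5}

\subsection{Extremal configurations}

A comparison curve with finite $W$ defines a regular interior solution. The radius follows from $d\ln r=dx/(W-x)$, and $8\pi r^2\rho=W$, $8\pi r^2p=Y$, $p_{\rm T}=\rho$. This solution obeys (\ref{dec}) and ends at a light ring with $x_\gamma=X$. We continue it outward in three steps, keeping $m$ and $p$ continuous.

(a) Set $w=y=-q$. Then $\dot y=-2y(1+h)$, while $x$ increases as long as $y>x$. By (\ref{mono}), $K$ is constant. Since $K\geq x/(1-x)$, the variable $x$ stays below $1$. The solution reaches $y=x$ at a finite radius, where $x=\Psi(X)$.

(b) Set $w=x=-q$. Then $x$ is constant and $\dot y\leq-2x$, so $y$ reaches zero at a finite radius.

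(c) Continue with the Schwarzschild vacuum.

\noindent The result is a body of finite radius which obeys (\ref{dec}), has $p\geq0$, and has ${\cal C}=\Psi(X)$. In steps (a)--(c) both $\rho$ and $p$ are non-increasing. At the light ring the density jumps downward.

Starting from $Y_p$, we obtain a body with non-increasing $p$ and ${\cal C}={\cal C}_p$. Starting from a curve $Y_\xi$ that minimizes (\ref{Xrho}), we obtain a body with non-increasing $\rho$ and ${\cal C}={\cal C}_\rho$.

In the latter body $p$ is non-increasing as well. Indeed, $\dot\theta<0$ just after the constant-density layer begins. At a first zero of $\dot\theta$, Eq.~(\ref{theta}) would give $\ddot\theta=-(1+\theta)\dot h$. This is negative by (F3), which is impossible at a zero approached from below.

For $Y_*$ we replace $W=\infty$ by a large constant $n$. As $n\to\infty$ the resulting curves converge to $Y_*$. Hence $x_\gamma\to X_*$ and ${\cal C}\to{\cal C}_*$.

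\subsection{Smooth configurations}

The density jumps are not essential. Take any of the bodies just constructed and make two small changes. Continue the interior solution slightly beyond the light ring, so that $\max h>1$. In steps (a) and (b), use $q=-(1-\eta)w$ with a small $\eta>0$. All the crossings involved are transversal, so ${\cal C}$ changes by an arbitrarily small amount. The monotonicity properties are kept, and now
\begin{equation}\label{margin}
0\leq p\leq\rho\ ,\qquad-(1-\eta)\rho\leq p_{\rm T}\leq\rho\ .
\end{equation}

Let $\varphi\geq0$ be a smooth function of unit integral supported in $[-\epsilon,\epsilon]$. For $0<\lambda<1$, define
\begin{equation}
\tilde\rho(r)\equiv\lambda\int\rho(re^z)\varphi(z)\,dz\ ,\qquad\tilde p(r)\equiv\lambda\int p(re^z)\varphi(z)\,dz\ .
\end{equation}
These functions are smooth and compactly supported. Near the center they are analytic in $r^2$, as $\rho$ and $p$ are. They satisfy $0\leq\tilde p\leq\tilde\rho$, and they inherit any monotonicity of $\rho$ or $p$.

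Define $\tilde h$ by (\ref{h}), and $\tilde p_{\rm T}$ by the TOV equation, which reads $p_{\rm T}=p+\frac12\dot p+\frac12(\rho+p)h$. Then
\begin{equation}\label{pt}
\tilde p_{\rm T}(r)=\lambda\int\Big\{p_{\rm T}+\frac{\rho+p}{2}\big[\tilde h(r)-h\big]\Big\}\varphi(z)\,dz\ ,
\end{equation}
where the quantities without a tilde are evaluated at $re^z$.

As $\epsilon\to0$, the ratio $\tilde h(r)/h(re^z)$ tends to $\lambda(1-x)/(1-\lambda x)\leq\lambda$. The convergence is uniform for bounded $r$, because $h/r^2$ is continuous and positive up to the center. Choosing first $\lambda$ close to $1$ and then $\epsilon$ small, we can therefore arrange that $-\eta\leq\tilde h(r)-h(re^z)\leq0$ on the support of the matter. Equations (\ref{margin}) and (\ref{pt}) then give $|\tilde p_{\rm T}|\leq\tilde\rho$.

We can also make $\tilde x$ and $\tilde h$ uniformly as close to $x$ and $h$ as we wish. The smooth body then has a light ring near the original one, and nearly the same compactness. Hence none of the bounds (\ref{main1})--(\ref{main3}), (\ref{loc1}), (\ref{loc2}) and (\ref{loc3}) can be improved, even among smooth bodies of finite radius.

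\section{Analytical estimates of the constants}\label{sec6}

We now enclose the comparison curves between polynomials. Each step applies the comparison principle together with the monotonicity in $y$ noted in Sec.~\ref{sec3}. All decimal coefficients in the polynomial identities below are exact.

\subsection{The core and the constant ${\cal C}_*$}

Let $x_0\equiv0.275$ and $t\equiv2x/5$, so that $0\leq t\leq0.11$ on $[0,x_0]$. Define
\begin{equation}
P_E(x)\equiv x\,k\ ,\qquad k\equiv3-6t-6t^2-10t^3-Et^4\ .
\end{equation}
For $E=22$ and $E=40$ these curves lie in ${\cal D}$ for $0<x\leq x_0$. Direct expansion gives
\begin{equation}
\frac{(1-x)(k-1)}{t^4}\big[P_E'-f_s(x,P_E)\big]=248-11E+(52E-360)t-(350+27E)t^2-750t^3+5E(E-35)t^4-10E^2t^5\ .
\end{equation}
On $[0,0.11]$ the right-hand side is positive for $E=22$, where it begins with $6+784t$. It is negative for $E=40$, where it begins with $-192+1720t$. In addition,
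\begin{equation}
2(1-x)\big[P_{22}'-f_\infty(x,P_{22})\big]=2-19t+9t^2-5t^3-45t^4+495t^5\ .
\end{equation}
This polynomial decreases on $[0,0.11]$ and exceeds $0.013$ at the right end.

Every comparison curve satisfies $Y'\leq\max\{f_s,f_\infty\}$, and so lies below $P_{22}$. By (\ref{maxeq}), $Y_*$ and $Y_p$ satisfy $Y'\geq f_s$, and so lie above $P_{40}$. Evaluating the two polynomials at $x_0$, we find
\begin{equation}\label{x0}
0.6182<Y_*(x_0),\,Y_p(x_0)<0.619\ ,\qquad Y_\xi(x_0)<0.619\ .
\end{equation}

The maximum of $2\sqrt{x(1-x)}-x$ is $(\sqrt5-1)/2<0.6181$. Hence
\begin{equation}\label{neg}
\sigma<0\qquad\text{whenever}\quad y\geq0.6181\ .
\end{equation}
In particular $x_s<x_0$. Beyond $x_s$ the function ${\cal G}$ is constant along $Y_*$. By (\ref{x0}), its square ${\cal G}^2=[4.625+Y_*(x_0)]^2/2.9$ lies between $9.4797$ and $9.4826$ \cite{NoteKS}. At the light ring ${\cal G}^2=16(1-X_*)$. Therefore
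\begin{equation}\label{num1}
0.40733<X_*<0.40752\ ,\qquad0.4323<{\cal C}_*<0.4325\ .
\end{equation}

\subsection{The constant ${\cal C}_p$}

For $x\geq x_0$ the curve $Y_p$ solves $Y'=f_p$. We write $f_p=N/D$, with
\begin{equation}
N\equiv2y(4-5x-y)\ ,\qquad D\equiv(y-x)^2+4(y-x)+4x^2\ .
\end{equation}
Let $\tau\equiv x-x_0$, and define
\begin{equation}
U\equiv0.619+1.385\tau-2.1\tau^2\ ,\qquad L\equiv0.618+1.38\tau-2.2\tau^2\ .
\end{equation}
Along these two curves, respectively,
\begin{align}
DU'-N&=0.00518986+0.3480576\tau-1.198402375\tau^2-10.94793\tau^3+21.71925\tau^4-18.522\tau^5\ ,\\
DL'-N&=-0.00748638-0.0457572\tau-2.302016\tau^2-9.32624\tau^3+23.716\tau^4-21.296\tau^5\ .
\end{align}
On $[0,0.136]$ the first polynomial exceeds $0.005+0.348\tau-1.2\tau^2-11\tau^3$, which is concave and positive at both ends. On $[0,0.14]$ the second polynomial is negative. By (\ref{x0}), $L\leq Y_p\leq U$ on the respective intervals, for as long as $Y_p$ is defined.

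The function $U+3x$ increases on its interval, and at $x=0.4105$ we have $U<0.7682<2-3x$. At $x=0.412$ we have $L>0.7657>2-3x$. Therefore
\begin{equation}\label{num2}
0.4105<X_p<0.412\ ,\qquad0.434<{\cal C}_p<0.435\ .
\end{equation}

\subsection{The constant ${\cal C}_\rho$}

Define
\begin{equation}
f_3\equiv F(x,y,3x)=3-\frac{(3x+y)(x+y)}{4x(1-x)}\ ,\qquad V\equiv0.619+1.385\tau-2.8\tau^2\ .
\end{equation}
For $0\leq\tau\leq0.139$ we have $V\geq0.619$ and
\begin{equation}
4x(1-x)\big[V'-f_3(x,V)\big]=0.0029735-0.00887\tau+0.291825\tau^2+3.444\tau^3+7.84\tau^4>0\ .
\end{equation}
Wherever $Y_\xi>V$, properties (F1) and (F2), together with (\ref{neg}) and $W_\xi\leq3x$, give
\begin{equation}
Y_\xi'\leq F(x,V,W_\xi)\leq f_3(x,V)<V'\ .
\end{equation}
By (\ref{x0}), $Y_\xi\leq V$ for every $\xi$. The function $V+3x$ increases on this interval, and at $x=0.414$ we have $V<0.7575<2-3x$. Hence $X_\rho>0.414$.

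For an upper bound we use $X_\rho\leq X(0)$. The curve $Y_0$ solves $Y'=f_3$. For $Q\equiv3x-3x^2+\frac12x^3-\frac35x^4$ and $0<x\leq0.42$,
\begin{equation}
4x(1-x)\big[Q'-f_3(x,Q)\big]=x^4\big(-1.6+0.6x+3.85x^2-0.6x^3+0.36x^4\big)<0\ .
\end{equation}
Thus $Y_0\geq Q$. At $x=0.4175$ we have $Q>0.7477>2-3x$. Therefore
\begin{equation}\label{num3}
0.414<X_\rho<0.4175\ ,\qquad0.436<{\cal C}_\rho<0.438\ .
\end{equation}

\section{Summary and discussion}

We have determined how compact a static, spherically symmetric, horizonless object must be in order to have a light ring, when its matter obeys the dominant energy condition. The results are the following.

(1) With no assumption of monotonicity or isotropy, and none on the trace or on the signs of the pressures,
\begin{equation}
{\cal C}>{\cal C}_*\ ,\qquad0.4323<{\cal C}_*<0.4325\ .
\end{equation}
This improves on the bound $1/3$ of \cite{HodM} and on the value $0.407$ implied by \cite{KS}, under weaker energy and monotonicity assumptions than either. The constant is optimal and is not attained. The limiting object consists of a stiff core, a thin shell, and an envelope with the stresses of a scalar field.

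(2) In the two classes studied in \cite{HodM}, the optimal bounds are
\begin{equation}
{\cal C}\geq{\cal C}_p\in(0.434,\,0.435)\quad\text{for}\ \ \frac{dp}{dr}\leq0\ ,\qquad\qquad{\cal C}\geq{\cal C}_\rho\in(0.436,\,0.438)\quad\text{for}\ \ \frac{d\rho}{dr}\leq0\ .
\end{equation}
Both are attained by piecewise smooth bodies and approached by smooth ones. The constant ${\cal C}_\rho$ is also optimal when both monotonicity conditions are imposed. Thus monotonicity raises the threshold by less than $0.006$.

(3) The optimal lower bounds on $2m/r$ at the light ring itself are $X_*$, $X_p$ and $X_\rho$, enclosed in (\ref{num1}), (\ref{num2}) and (\ref{num3}). The first is the value implied by (\ref{ks}), here established without a sign condition on the pressures. The local and global problems are linked by the inequality ${\cal C}\geq(1-x_\gamma)/(3-4x_\gamma)$, which holds for every light ring with $x_\gamma<1/2$.

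(4) It was concluded in \cite{HodM} that a neutron star with ${\cal C}\sim0.4$ could have light rings only if its pressure were anisotropic. Our bound shows that anisotropy does not suffice. If $2m(r)/r\leq0.432$ at all radii, then $h<1$ everywhere. The potential $e^{-2\delta}\mu/r^2$ is then strictly decreasing, and the star traps no light rays.

Optimality here refers to the class of all stress tensors that obey (\ref{dec}). We make no claim about the equation of state or the stability of the extremal bodies. Narrower matter models can have higher thresholds, as the isotropic bound ${\cal C}\geq1/2$ of \cite{HodI} shows.

\begin{thebibliography}{99}
\bibitem{NoteKS} This gives $37.918<4{\cal G}^2<37.931$, in agreement with the numerical value $37.924$ of \cite{KS} quoted in (\ref{ks}). Our proofs do not use that value.
\end{thebibliography}

\end{document}
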